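\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand\bbC{{\mathbb C}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bbR{{\mathbb R}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rmax}{rmax}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Gromov widths of monotone Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gromov width of a Fano manifold $X$ with its monotone symplectic form is at most the minimal anticanonical degree $\ell_X$ of a covering family of rational curves. We prove that a Fano threefold attains this bound if and only if $(-K_X)^3\geq 8$. This determines the Gromov width for $99$ of the $105$ deformation families. In six of these families the width is larger than the anticanonical Seshadri constant at every point of every member.
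\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

All varieties are defined over $\bbC$. The following invariant of a symplectic manifold goes back to the non-squeezing theorem \cite{Gro85}.

\begin{defn}
Let $(X,\omega)$ be a symplectic manifold of real dimension $2n$. Its Gromov width $w_G(X,\omega)$ is the supremum of the numbers $a$ such that the ball $\{y\in\bbC^n : \pi|y|^2<a\}$ embeds symplectically into $X$. We call $a$ the capacity of this ball.
\end{defn}

Let $X$ be an $n$-dimensional Fano manifold. We write $w_G(X)$ for the Gromov width of a K\"ahler form in the class $c_1(X)$. By Moser's theorem it depends only on the deformation family of $X$. Let $\ell_X\geq 2$ be the least anticanonical degree of a rational curve through a very general point. Let $\varepsilon(X)$ be the Seshadri constant of $-K_X$ at a very general point, which is also its maximum over all points. Then
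\begin{equation}\label{bounds}
\varepsilon(X)\leq w_G(X)\leq \min\left\{\ell_X,\ \sqrt[n]{(-K_X)^n}\right\}.
\end{equation}
The lower bound is due to McDuff and Polterovich (see \cite[Corollary 2.1.D]{MP94} and \cite[Theorem 5.1.22]{Laz04}). The bound by $\ell_X$ comes from Gromov's argument and the non-vanishing of Gromov--Witten invariants proved by Koll\'ar and Ruan (see \cite{BC24}). The last bound compares volumes.

\begin{question}\label{question}
Which Fano manifolds satisfy $w_G(X)=\ell_X$?
\end{question}

The Gromov widths of rational homogeneous spaces are computed in \cite{Cav16,FLP18}. For toric Fano threefolds, Ito \cite{Ito26} shows that the Gromov width equals both the Seshadri constant and the lattice width of the moment polytope. This answers a question of Hwang, Lee and Suh \cite{HLS21} in dimension three.

For a del Pezzo surface $S_d$ of degree $d$, Broustet's computation \cite{Bro06} gives $\varepsilon(S_d)=\ell_{S_d}$ if $d\geq 4$. So by \eqref{bounds} the answer to Question \ref{question} in dimension two is the condition $d\geq 4$. For $d=1,2,3$ the Seshadri constant is $1$, $4/3$, $3/2$. It still equals the Gromov width, because of the volume if $d=1$ and of an exceptional sphere in the blow-up if $d=2,3$ (cf.\ \cite{MP94}).

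\subsection{Main results}

We answer Question \ref{question} in dimension three. A family of Fano threefolds is denoted by $\rho.N$, where $\rho$ is the Picard number and $N$ is its position in the tables of \cite{MM81,IP99,MM03}. In particular $\bbP^1\times S_3$, $\bbP^1\times S_2$ and $\bbP^1\times S_1$ form the families $8.1$, $9.1$ and $10.1$.

\begin{thm}\label{main}
Let $X$ be a smooth Fano threefold. Then $w_G(X)=\ell_X$ if and only if $(-K_X)^3\geq 8$. More precisely, the following statements hold.
\begin{enumerate}
\item $w_G(X)=4$ if $X\simeq\bbP^3$.
\item $w_G(X)=3$ if $X$ is a quadric, or the blow-up of $\bbP^3$ along a smooth plane curve of degree at most $3$.
\item $w_G(X)=2$ for every other $X$ with $(-K_X)^3\geq 8$.
\item $w_G(X)<2$ if $(-K_X)^3<8$, that is, in the families $1.1$, $1.2$, $1.3$, $2.1$, $2.2$ and $10.1$.
\end{enumerate}
\end{thm}

The Seshadri constants of Fano threefolds are computed by Ito \cite{Ito14} for $\rho=1$ and by Liu \cite{Liu18} for $\rho\geq 2$. Their results give $\varepsilon(X)=\ell_X$ in $93$ families, and there the theorem follows from \eqref{bounds}. The new cases are the six families below, where the two sides of \eqref{bounds} differ.

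\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
family & $2.3$ & $9.1$ & $2.4$ & $2.5$ & $3.2$ & $8.1$\\\hline
$(-K_X)^3$ & $8$ & $12$ & $10$ & $12$ & $14$ & $18$\\\hline
$\varepsilon(X)$ & $4/3$ & $4/3$ & $3/2$ & $3/2$ & $3/2$ & $3/2$\\\hline
$w_G(X)$ & $2$ & $2$ & $2$ & $2$ & $2$ & $2$\\\hline
\end{tabular}
\end{center}

\begin{cor}
For $d=2,3$ we have $w_G(\bbP^1\times S_d)=2>w_G(S_d)$. Every Fano threefold with $(-K_X)^3=8$ is filled by one symplectic ball up to arbitrarily small volume.
\end{cor}

We also improve the lower bound in four of the six families of small degree. Their very general members have $\varepsilon(X)=6/5$, $4/3$, $3/2$ and $4/3$ respectively.

\begin{thm}\label{small}
Let $X$ be a smooth Fano threefold.
\begin{enumerate}
\item If $X$ is a sextic double solid, then $5/4\leq w_G(X)\leq\sqrt[3]{2}$.
\item If $X$ is a quartic, then $3/2\leq w_G(X)\leq\sqrt[3]{4}$.
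\item If $X$ is the intersection of a quadric and a cubic in $\bbP^5$, then $12/7\leq w_G(X)\leq\sqrt[3]{6}$.
\item If $X$ belongs to the family $2.2$, then $3/2\leq w_G(X)\leq\sqrt[3]{6}$.
\end{enumerate}
\end{thm}

Both theorems follow from a criterion which applies to any polarized threefold.

\begin{thm}\label{criterion}
Let $L$ be an ample divisor on a smooth projective threefold $X$, and let $\omega\in c_1(L)$ be a K\"ahler form. Let $\pi\colon Y\to X$ be the blow-up of a point $x$, with exceptional divisor $E$. Let $S$ and $T$ be effective divisors on $Y$ whose scheme-theoretic intersection is a smooth irreducible curve $\Gamma\not\subset E$. Assume that
\[
\cO_\Gamma(S)\simeq M^{-2}\quad\text{and}\quad \cO_\Gamma(T)\simeq M^{-p}
\]
for a globally generated line bundle $M$ on $\Gamma$ and an integer $p\geq1$. Let $a$ and $r$ be positive rational numbers, and set $P=\pi^*L-aE$. If
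\begin{enumerate}
\item $P-rT$ is nef, and
\item $P-prS$ has non-negative degree on every curve contained in $T$,
\end{enumerate}
then $w_G(X,\omega)\geq a$.
\end{thm}

In our applications $P\cdot\Gamma<0$, so $P$ is not a limit of K\"ahler classes. However, we also have $-K_Y\cdot\Gamma<0$, so $\Gamma$ is not expected to survive a perturbation of the complex structure. We write down such a perturbation, together with a symplectic form which tames it.

The idea of giving negative area to a curve by deforming a ruled model of its neighbourhood is due to Li and Usher \cite{LU06}, who work in real dimension four. The expectation that most four-dimensional obstructions to ball packings disappear in higher dimension is discussed by Siegel and Yao \cite{SY}. To verify the hypotheses of Theorem \ref{criterion} we use the free splittings of $-K_X$ of Mori and Mukai \cite{MM86}, as Liu does for Seshadri constants in \cite{Liu18}.

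\subsection{Further developments}

We do not determine the exact width in the six families with $(-K_X)^3<8$. For the families $2.1$ and $10.1$ we do not improve the bound $w_G(X)\geq\varepsilon(X)=1$. Theorem \ref{small} leaves a gap of less than $0.01$ for the sextic double solid, which suggests the following question.

\begin{question}
Does every Fano threefold with $(-K_X)^3<8$ satisfy $w_G(X)=\sqrt[3]{(-K_X)^3}$?
\end{question}

\section{Deforming the normal bundle of a curve}\label{section-model}

In this section we construct the local model used in the proof of Theorem \ref{criterion}.

A $2$-form $\Omega$ \emph{tames} an almost complex structure $J$ if $\Omega(\xi,J\xi)>0$ for all $\xi\neq0$. On a compact set this is a $C^0$-open condition on the pair $(\Omega,J)$. For a function $u$ we put $d^c_Ju=-\frac{1}{4\pi}\,du\circ J$. We omit $J$ when it is the given complex structure of a complex manifold, and then $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

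\subsection{A K\"ahler form}

Fix a smooth projective curve $\Gamma$, a finite subset $\Sigma\subset\Gamma$, a globally generated line bundle $M$ on $\Gamma$ and an integer $p\geq1$. Choose two sections $z_0,z_1$ of $M$ without common zero. We endow $M$ with the Hermitian metric for which $|z_0|^2+|z_1|^2=1$, and we denote its Chern form by $\kappa$. We also fix a number $r_0>0$ and a real $2$-form $\theta_\Gamma$ on $\Gamma$ such that
\begin{equation}\label{positive}
\theta_\Gamma+pr_0\kappa>0\quad\text{at every point of }\Gamma.
\end{equation}
The integral of $\theta_\Gamma$ is allowed to be negative.

Let $V$ be the total space of $M^{-1}\oplus M^{-1}\oplus M^{-p}$, with points $(w_0,w_1,\tau)$. The letter $b$ denotes the projection to $\Gamma$ of any vector bundle. Consider on $V$ the functions
\[
h=(|w_0|^2+|w_1|^2)^p+|\tau|^2,\qquad q=|w_0|^2+|w_1|^2+|\tau|^2 .
\]

\begin{lemma}\label{kahler}
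For every $\delta>0$, the form $b^*\theta_\Gamma+dd^c(r_0\log h+\delta q)$ is K\"ahler on $\{h>0\}$.
\end{lemma}

\begin{proof}
In a local holomorphic frame of $M$, we view $z=(z_0,z_1)$, $w=(w_0,w_1)$ and $\tau$ as holomorphic maps, with Euclidean norms $\|\cdot\|$. Then $\kappa=dd^c\log\|z\|^2$ and
\[
h=\|z\|^{2p}\left(\|w\|^{2p}+\|\tau\|^2\right),\qquad q=\|z\|^2\|w\|^2+\|z\|^{2p}\|\tau\|^2 .
\]
So our form equals
\[
b^*(\theta_\Gamma+pr_0\kappa)+r_0\,dd^c\log\left(\|w\|^{2p}+\|\tau\|^2\right)+\delta\,dd^cq .
\]
Both $\|w\|^{2p}+\|\tau\|^2$ and $q$ are sums of squared moduli of holomorphic functions. Hence all three terms are semipositive. The first is positive on vectors not tangent to the fibres of $b$, and the third is positive on non-zero vectors tangent to the fibres.
\end{proof}

\subsection{A perturbation with compact support}

Let $N$ be the total space of $M^{-2}\oplus M^{-p}$, with points $(\sigma,\tau)$ and complex structure $J_N$. We have an exact sequence
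\[
0\longrightarrow M^{-2}\xrightarrow{\ \sigma\mapsto\sigma z\ }M^{-1}\oplus M^{-1}\xrightarrow{\ w\mapsto z_0w_1-z_1w_0\ }\cO_\Gamma\longrightarrow0 .
\]
By a partition of unity there is a smooth section $e=(e_0,e_1)$ of the middle term which satisfies $z_0e_1-z_1e_0=1$ and is holomorphic near $\Sigma$. Then $\bar\partial e=\gamma z$, where $\gamma$ is a $(0,1)$-form with values in $M^{-2}$ which vanishes near $\Sigma$.

Define an endomorphism $B$ of the real tangent bundle of $N$ by
\[
B\xi=\gamma(db(\xi)),
\]
where the right-hand side is viewed as a vertical vector in the direction of $M^{-2}$. We have $B^2=0$ and $BJ_N=-J_NB$. Thus, for any real function $f$, the endomorphism $1+fB$ is invertible and
\begin{equation}\label{conjugate}
(1+fB)^{-1}J_N(1+fB)=J_N+2fJ_NB .
\end{equation}

For $\eta\in\bbR$ consider the map
\[
\iota_\eta\colon N\to V,\qquad(\sigma,\tau)\mapsto(\sigma z+\eta e,\tau).
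\]
It is a diffeomorphism onto the smooth complex hypersurface $\{z_0w_1-z_1w_0=\eta\}$. If $\eta\neq0$, this hypersurface is contained in $\{h>0\}$. We put
\[
h_0=h\circ\iota_0=|\sigma|^{2p}+|\tau|^2 .
\]

\begin{lemma}\label{structure}
The complex structure induced on $N$ by $\iota_\eta$ is $J_N+2\eta J_NB$.
\end{lemma}

\begin{proof}
The map $\iota_0$ is holomorphic. Hence, in a local holomorphic frame,
\[
i\,d\iota_\eta(\xi)-d\iota_\eta(J_N\xi)=2i\eta\,\bar\partial e(db(\xi))=2i\eta\,\gamma(db(\xi))\,z=d\iota_\eta(2\eta J_NB\xi).\qedhere
\]
\end{proof}

Fix a smooth function $\beta\colon\bbR\to[0,1]$ which equals $1$ on $(-\infty,1/2]$ and $0$ on $[3/4,\infty)$.

\begin{prop}\label{model}
Let $\Lambda>1$, and let $K$ be the compact set $\{h_0\leq\Lambda\}\subset N$. There exist $\eta>0$ and a smooth function $u$ on $N$ such that, with $A=1+\eta\beta(h_0)B$ and $J'=A^{-1}J_NA$, the following statements hold.
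\begin{enumerate}
\item The form $b^*\theta_\Gamma+dd^c_{J'}u$ tames $J'$ on $K$.
\item $|u-r_0\log h_0|\leq1$ on $\{1\leq h_0\leq\Lambda\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\delta>0$ such that $\delta\,q\circ\iota_0\leq1/2$ on $K$. For $\eta>0$ the function
\[
u=(r_0\log h+\delta q)\circ\iota_\eta
\]
is smooth on all of $N$. On $\{h_0<1/2\}$ the embedding $\iota_\eta$ is $J'$-holomorphic, by \eqref{conjugate} and Lemma \ref{structure}. So (1) holds on this set for every $\eta>0$, by Lemma \ref{kahler}.

Now consider the compact set $\{1/2\leq h_0\leq\Lambda\}$. As $\eta\to0$, the structure $J'$ converges there to $J_N$ and the function $u$ converges to $(r_0\log h+\delta q)\circ\iota_0$, both in the $C^\infty$ topology. The limit of the form in (1) is K\"ahler for $J_N$, again by Lemma \ref{kahler}. Hence (1) and (2) hold for small $\eta$.
\end{proof}

\section{Balls larger than the Seshadri constant}

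This section proves Theorem \ref{criterion}, and we keep its notation. Let $\sigma$ and $\tau$ be sections of $\cO_Y(S)$ and $\cO_Y(T)$ defining $S$ and $T$. Let $J_Y$ be the complex structure of $Y$.

\subsection{A singular potential}

Let $\nu\colon W\to Y$ be the blow-up of the ideal sheaf $(\sigma^p,\tau)$. Write $\cO_W(-G)$ for the inverse image of this ideal, so that $-G$ is $\nu$-ample.

\begin{lemma}\label{reduction}
It is enough to prove the conclusion of Theorem \ref{criterion} when its conditions (1) and (2) are replaced by
\begin{equation}\label{ample}
\nu^*P-rG\ \text{is ample}\qquad\text{and}\qquad P\cdot\Gamma+pr\deg M>0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume (1) and (2). The Cartier divisors $T'=\nu^*T-G$ and $S'=p\nu^*S-G$ are effective. They are disjoint, because $\sigma^p$ and $\tau$ generate $\cO_W(-G)$. We have
\[
\nu^*P-rG=\nu^*(P-rT)+rT'=\nu^*(P-prS)+rS' .
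\]
By (1), the middle expression is non-negative on every irreducible curve not contained in $T'$. By (2), the last one is non-negative on every curve contained in $T'$. So $\nu^*P-rG$ is nef. Moreover,
\[
P\cdot\Gamma+pr\deg M=(P-rT)\cdot\Gamma\geq0 .
\]

Choose a small rational number $a_1>0$ such that $P_1=\pi^*L-a_1E$ is ample. Then choose a small rational number $r_1>0$ such that $\nu^*P_1-r_1G$ is ample. Every rational point of the open segment between $(a,r)$ and $(a_1,r_1)$ satisfies \eqref{ample}. We conclude by letting this point tend to $(a,r)$.
\end{proof}

From now on we assume \eqref{ample}. Choose $r_0\in(0,r)$ with $P\cdot\Gamma+pr_0\deg M>0$, and let $\kappa$ be as in Section \ref{section-model}. Let $\theta$ be a smooth closed real $(1,1)$-form representing $P$. After adding to it $dd^c$ of a smooth function on $Y$, we may assume that $\theta_\Gamma=\theta|_\Gamma$ satisfies \eqref{positive}.

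\begin{lemma}\label{potential}
There is a smooth function $\psi$ on $Y\setminus\Gamma$ such that $\theta+dd^c\psi$ is K\"ahler and $\psi-r\log(|\sigma|^{2p}+|\tau|^2)$ is bounded. Here the norms come from arbitrary smooth Hermitian metrics.
\end{lemma}

\begin{proof}
Let $P_1$ be an ample divisor on $Y$. For a small rational number $\delta>0$, the divisor $\nu^*(P-\delta P_1)-rG$ is ample. So its $m$-th multiple is base point free for $m$ sufficiently divisible. As $\nu_*\cO_W=\cO_Y$, a basis of its sections gives sections $s_j$ of $m(P-\delta P_1)$ on $Y$ whose pull-backs generate the ideal $\cO_W(-mrG)$. Hence the ratio
\[
\textstyle\sum_j|s_j|^2\Big/\left(|\sigma|^{2p}+|\tau|^2\right)^{mr}
\]
extends to a positive continuous function on the compact variety $W$.

Let $\omega_1\in c_1(P_1)$ be a K\"ahler form. Endow $m(P-\delta P_1)$ with a metric whose Chern form is $m(\theta-\delta\omega_1)$, and put $\psi=\frac1m\log\sum_j|s_j|^2$. Then $\theta+dd^c\psi\geq\delta\omega_1$ on $Y\setminus\Gamma$.
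\end{proof}

\subsection{Gluing in the local model}

We apply Section \ref{section-model} with $\Sigma=\Gamma\cap E$, and we identify $N$ with the total space of $\cO_\Gamma(S)\oplus\cO_\Gamma(T)$.

Choose a smooth retraction $c$ of a neighbourhood of $\Gamma$ onto $\Gamma$. Over a smaller neighbourhood, choose smooth complex linear isomorphisms of $\cO_Y(S)$ and $\cO_Y(T)$ with $c^*\cO_\Gamma(S)$ and $c^*\cO_\Gamma(T)$ which are the identity along $\Gamma$. Since $d\sigma$ and $d\tau$ are independent along $\Gamma$, the map $(c,\sigma,\tau)$ is a diffeomorphism from a neighbourhood of $\Gamma$ in $Y$ to a neighbourhood of the zero section of $N$. Denote its inverse by $\Psi$. For $\lambda>0$ put
\[
\Delta_\lambda(\sigma,\tau)=(\lambda\sigma,\lambda^p\tau),\qquad\Psi_\lambda=\Psi\circ\Delta_\lambda .
\]

\begin{lemma}\label{scaling}
As $\lambda\to0$, we have $\Psi_\lambda^*\theta\to b^*\theta_\Gamma$ and $\Psi_\lambda^*J_Y\to J_N$ in the $C^\infty$ topology on every compact subset of $N$.
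\end{lemma}

\begin{proof}
The maps $\Psi_\lambda$ converge to $b\colon N\to\Gamma\subset Y$, which gives the first statement. For the second, trivialize $\cO_Y(S)$ and $\cO_Y(T)$ holomorphically near a point of $\Gamma$, and complete $\sigma,\tau$ to holomorphic coordinates $(t,\sigma,\tau)$ on $Y$. These choices also give holomorphic coordinates on $N$. In them $\Psi^{-1}=(c,\sigma g_1,\tau g_2)$, where $c,g_1,g_2$ are smooth, $c(t,0,0)=t$ and $g_j(t,0,0)=1$. Writing $y=(t,\lambda\sigma,\lambda^p\tau)$, the map
\[
(t,\sigma,\tau)\longmapsto\Psi_\lambda^{-1}(y)=\big(c(y),\ \sigma g_1(y),\ \tau g_2(y)\big)
\]
carries the standard complex structure to $\Psi_\lambda^*J_Y$. It converges to the identity in the $C^\infty$ topology on compact sets.
\end{proof}

We use a regularized maximum $\rmax\colon\bbR^2\to\bbR$. This is a smooth convex function, non-decreasing in each variable, which commutes with adding the same constant to both variables and equals $\max(s,t)$ when $|s-t|\geq1$. If $\theta+dd^cu_1$ and $\theta+dd^cu_2$ are K\"ahler, then so is $\theta+dd^c\rmax(u_1,u_2)$ (see \cite[Lemma I.5.18]{Dem12}).

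\begin{prop}\label{gluing}
There exist an almost complex structure $J$ and a smooth function $\varphi$ on $Y$ with the following properties.
\begin{enumerate}
\item $J=J_Y$ near $E$, and $\pi^*\omega$ tames $J$ on $Y\setminus E$.
\item The form $\Omega=\theta+dd^c_J\varphi$ tames $J$ on $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{potential}, there is a constant $C>0$ such that $|\Psi^*\psi-r\log h_0|\leq C$ on a punctured neighbourhood of the zero section. Define $\Lambda>1$ by
\[
(r-r_0)\log\Lambda=2C+6 .
\]
Let $K$, $u$, $A$ and $J'$ be given by Proposition \ref{model}. These data are now fixed, and $\lambda$ will be chosen small.

\textit{Step 1. The almost complex structure.} The automorphism $A$ is the identity on $\{h_0\geq3/4\}$. So $A_\lambda=(\Psi_\lambda)_*A$ extends by the identity to an automorphism of the tangent bundle of $Y$. Put
\[
J=A_\lambda^{-1}J_YA_\lambda .
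\]
By the definition of $B$ we have $(\Delta_\lambda)_*B=\lambda B$. Hence $A_\lambda-1=O(\lambda)$ uniformly on $Y$. Moreover, for small $\lambda$ the support of $A_\lambda-1$ lies in any prescribed neighbourhood of the support of $\gamma$, which is a compact subset of $\Gamma\setminus E$. Since $\pi^*\omega$ is K\"ahler on $Y\setminus E$, statement (1) holds for small $\lambda$.

\textit{Step 2. Two potentials on $K$.} Put $u_1=u+C+3$. By Lemma \ref{scaling}, the structures $\Psi_\lambda^*J=A^{-1}(\Psi_\lambda^*J_Y)A$ converge to $J'$ in the $C^\infty$ topology on $K$. So Proposition \ref{model}(1) shows that, for small $\lambda$,
\begin{equation}\label{inner}
\Psi_\lambda^*\theta+dd^c_{\Psi_\lambda^*J}\,u_1\quad\text{tames}\quad\Psi_\lambda^*J\quad\text{on }K.
\end{equation}
Next put $u_2=\Psi_\lambda^*\psi-2pr\log\lambda$. As $h_0\circ\Delta_\lambda=\lambda^{2p}h_0$, we have $|u_2-r\log h_0|\leq C$ on $K\cap\{h_0>0\}$ for small $\lambda$. Together with Proposition \ref{model}(2) this gives
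\begin{equation}\label{compare}
u_1-u_2\geq2\ \text{ on }\{h_0=1\},\qquad u_2-u_1\geq2\ \text{ on }\{h_0=\Lambda\}.
\end{equation}

\textit{Step 3. The function $\varphi$.} Set $\varphi=\psi$ outside $\Psi_\lambda(K)$, and define it on $\Psi_\lambda(K)$ by
\[
\Psi_\lambda^*\varphi-2pr\log\lambda=
\begin{cases}
u_1&\text{if }h_0\leq1,\\
\rmax(u_1,u_2)&\text{if }1\leq h_0\leq\Lambda .
\end{cases}
\]
By \eqref{compare}, the function $\varphi$ is smooth on $Y$. On the image of $\{h_0\leq1\}$, the form $\Omega$ tames $J$ by \eqref{inner}. Everywhere else $J=J_Y$. On the image of $\{1\leq h_0\leq\Lambda\}$ both $u_1$ and $u_2$ define K\"ahler forms, by \eqref{inner} and Lemma \ref{potential}, so $\Omega$ is K\"ahler there. Outside $\Psi_\lambda(K)$ it is K\"ahler by Lemma \ref{potential}.
\end{proof}

\subsection{Blowing down}

The last step is the blow-down of McDuff and Polterovich \cite{MP94}. We carry it out by gluing potentials, in the manner of Witt Nystr\"om \cite{WN18}.

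\begin{proof}[Proof of Theorem \ref{criterion}]
Let $J$ and $\Omega$ be given by Proposition \ref{gluing}. The structure $J$ descends to an almost complex structure on $X$, still denoted by $J$. It is tamed by $\omega$, and it is the original complex structure near $x$. Choose holomorphic coordinates $y$ centred at $x$ such that $J$ is standard on a neighbourhood of $\{|y|\leq1\}$.

Let $s_E$ be the section defining $E$. On $Y\setminus E$, the form $\theta$ differs from $\pi^*\omega+a\,dd^c\log|s_E|^2$ by $dd^c$ of a function which is smooth on $Y$. Hence on $\{0<|y|\leq1\}$ we can write $\Omega=dd^cv$, where $v-a\log|y|^2$ is bounded.

Fix $a'\in(0,a)$. For $s\in[0,1]$ put $v_s=a'\log(|y|^2+s^2)-C'$. Here $C'$ is chosen so that $v_s\leq v-2$ on $\{|y|=1\}$ for all $s$. Since $a'<a$, there is $t\in(0,1)$ such that $v_s\geq v_0\geq v+2$ on $\{|y|=t\}$ for all $s$. For $s>0$ define
\[
\omega_s=
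\begin{cases}
dd^cv_s&\text{on }\{|y|\leq t\},\\
dd^c\rmax(v_s,v)&\text{on }\{t\leq|y|\leq1\},\\
\Omega&\text{elsewhere.}
\end{cases}
\]
This is a smooth closed form on $X$ which tames $J$. Outside the coordinate ball it coincides with $\Omega$, whose class is $\pi^*L-aE$. Removing a ball does not change $H^2(X,\bbR)$, so $[\omega_s]=[\omega]$. Every convex combination of $\omega$ and $\omega_s$ tames $J$, and is therefore symplectic. By Moser's theorem, $(X,\omega_s)$ is symplectomorphic to $(X,\omega)$.

On $\{|y|<t\}$ the form $\omega_s$ is $a'$ times a Fubini--Study form. This set is thus symplectomorphic to the ball of capacity $a't^2/(t^2+s^2)$. We let $s\to0$ and then $a'\to a$.
\end{proof}

\section{Fibrations in del Pezzo surfaces of degree two or three}

In this section we apply Theorem \ref{criterion} with $L=-K_X$ to a singular anticanonical curve in a fibre. From now on we omit $\pi^*$ from the notation.

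\subsection{General setup}

Let $X$ be a Fano threefold, and let $f\colon X\to\bbP^1$ be a fibration whose general fibre is a del Pezzo surface of degree $d\in\{2,3\}$. Let $F$ be the class of a fibre. We assume that
\begin{equation}\label{splitting}
-K_X=F+D\quad\text{with }|D|\text{ base point free.}
\end{equation}
Let $S_0$ be a smooth fibre. Choose a basis $f_0,f_1$ of $H^0(X,F)$ such that $S_0=\{f_0=0\}$. We pick a point $x\in S_0$ and an integral curve $C_0\in|-K_{S_0}|$ singular at $x$ as follows.
\begin{itemize}
\item If $d=3$, then $x$ lies on no line of the cubic surface $S_0$, and $C_0$ is the tangent plane section at $x$.
\item If $d=2$, then $S_0$ is a double plane branched along a smooth quartic. The point $x$ lies over a general point of this quartic, and $C_0$ is the preimage of the tangent line.
\end{itemize}
As $C_0$ has arithmetic genus one, $x$ is a double point and the strict transform $\Gamma\subset Y$ of $C_0$ is a smooth rational curve. Let $S\in|F-E|$ be the strict transform of $S_0$.

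\begin{lemma}\label{lifting}
There exists $T_0\in|-K_X|$ such that $T_0|_{S_0}=C_0$ and $\mult_xT_0\geq2$. For any such divisor, put $T=\pi^*T_0-2E$. Then $S\cap T=\Gamma$ as schemes, and
\[
\cO_\Gamma(S)\simeq\cO_{\bbP^1}(-2),\qquad\cO_\Gamma(T)\simeq\cO_{\bbP^1}(d-4).
\]
\end{lemma}

\begin{proof}
The divisor $D-K_X$ is ample, so $H^1(X,D)=0$ by Kodaira vanishing. Hence an equation of $C_0$ lifts to a section $s$ of $-K_X$. Its differential at $x$ vanishes on the tangent plane of $S_0$, so it is a multiple of $df_0$. Since $x$ is not a base point of $|D|$, there is $s'\in H^0(X,D)$ such that $s+s'f_0$ vanishes to order at least two at $x$. This section defines $T_0$.

The restriction of $T$ to the smooth surface $S$ is $\Gamma$. Finally $F\cdot\Gamma=0$, $E\cdot\Gamma=2$ and $-K_X\cdot\Gamma=d$, which gives the two degrees.
\end{proof}

So we are in the situation of Theorem \ref{criterion} with $M=\cO_{\bbP^1}(1)$ and $p=4-d$. If we take $a=2$ and $r=1$, then $P-rT\sim0$, and only condition (2) has to be checked. It concerns the divisor
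\begin{equation}\label{second}
P-pS\sim
\begin{cases}
D-E&\text{if }d=3,\\
D-F&\text{if }d=2.
\end{cases}
\end{equation}

\subsection{Cubic surfaces}

\begin{prop}\label{cubic}
If $X$ belongs to one of the families $2.4$, $2.5$, $3.2$ and $8.1$, then $w_G(X)\geq2$.
\end{prop}

\begin{proof}
Each of these threefolds has a fibration in cubic surfaces satisfying \eqref{splitting} (see \cite[\S4]{Liu18} and \cite[\S7]{MM86}). The divisor $D$ is as follows.
\begin{itemize}
\item In the family $2.4$, $X$ is the blow-up of $\bbP^3$ along the intersection of two cubics. In the family $2.5$, it is the blow-up of a cubic threefold along a plane cubic. In both cases $D$ is the pull-back of the hyperplane class.
\item In the family $3.2$, $X$ is a member of $|2\xi+2H_1+3H_2|$ on the projective bundle $\bbP(\cO\oplus\cO(-1,-1)^{\oplus2})$ over $\bbP^1\times\bbP^1$. Here $\xi$ is the tautological class and $H_1,H_2$ come from the two rulings. We have $F=H_1|_X$ and $D=(\xi+H_1+H_2)|_X$.
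\item In the family $8.1$, $X=\bbP^1\times S_3$ and $D=F-K_{S_3}$.
\end{itemize}
In all cases $D^3=(-K_X)^3-9>0$. So the morphism defined by $|D|$ is generically finite, and for general $S_0$ and $x$ it contracts no curve through $x$. Given an irreducible curve $Z$ through $x$, some member of $|D|$ therefore passes through $x$ without containing $Z$. This gives $D\cdot Z\geq\mult_xZ$. Hence $D-E$ is nef, and Theorem \ref{criterion} applies by \eqref{second}.
\end{proof}

\subsection{Double planes}

Here it is essential that $x$ is a special point of $S_0$, since no anticanonical curve is singular at a general point.

\begin{prop}\label{double}
If $X$ belongs to the family $2.3$ or $9.1$, then $w_G(X)\geq2$.
\end{prop}

\begin{proof}
\textit{Case 1. The family $9.1$.} We have $X=\bbP^1\times S_2$ and $D=F-K_{S_2}$. So \eqref{splitting} holds and $D-F$ is nef. Theorem \ref{criterion} applies by \eqref{second}.

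\textit{Case 2. The family $2.3$.} Let $X'\to\bbP^3$ be a double cover branched along a smooth quartic surface $Q$. Then $X$ is the blow-up of such an $X'$ along a smooth elliptic curve $C$, the preimage of a line $l$. Let $H$ be the pull-back of the hyperplane class, and let $E_0\simeq C\times\bbP^1$ be the exceptional divisor. The planes through $l$ define the fibration $f$. We have $F=H-E_0$ and $D=H$. Thus \eqref{splitting} holds and $D-F=E_0$. It remains to find $T_0$ as in Lemma \ref{lifting} such that $E_0$ has non-negative degree on every curve in $T_0$.

The image $\bar x\in\bbP^3$ of $x$ lies on $Q\setminus l$. Let $t$ be a linear form defining the tangent plane of $Q$ at $\bar x$. Its pull-back to $X$ vanishes to order two at $x$ and cuts out $C_0$ on $S_0$. The tangent plane does not contain $l$. Indeed, the plane spanned by $l$ and $\bar x$ corresponds to the smooth fibre $S_0$, so it is not tangent to $Q$. As $\bar x\notin l$, we can choose a linear form $m$ vanishing at $\bar x$ such that $t$ and $m$ have no common zero on $l$. Put
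\[
T_0=\{tf_1+mf_0=0\}\in|H+F|=|-K_X| .
\]
Then $T_0|_{S_0}=C_0$ and $\mult_xT_0\geq2$. The curve $Z=T_0\cap E_0$ is the graph of the morphism $(-t:m)\colon C\to\bbP^1$, which has degree two. So $Z$ is irreducible and
\[
E_0\cdot Z=H\cdot Z-F\cdot Z=2-2=0 .
\]
Any other irreducible curve in $T_0$ is not contained in $E_0$, and hence meets it non-negatively.
\end{proof}

\subsection{Conclusion}

We recall the known results that we need.

\begin{thm}\label{known}
Let $X$ be a smooth Fano threefold.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.6]{Liu18})} If the index of $X$ is at least two, then $\varepsilon(X)$ and $\ell_X$ are both equal to the index.
\item \textup{(\cite[Theorem 1.8]{Ito14}, \cite[Chapter 4]{IP99})} Suppose that $X$ has Picard number one, index one and $(-K_X)^3\geq8$. Then $\ell_X=2$. If $X$ is very general in its family, then $\varepsilon(X)=2$.
\item \textup{(\cite[Theorem 1.7]{Liu18}, \cite[Theorem 1.4]{CD15})} Suppose that $\rho(X)\geq2$. Then $\ell_X=3$ if $X$ is the blow-up of $\bbP^3$ along a smooth plane curve of degree at most $3$, and $\ell_X=2$ otherwise. Moreover $\varepsilon(X)=\ell_X$, except in the families $2.1$--$2.5$, $3.2$, $8.1$, $9.1$ and $10.1$.
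\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
If $(-K_X)^3<8$, then $w_G(X)<2\leq\ell_X$ by \eqref{bounds}. By the classification, this happens exactly in the six families listed in (4).

Assume that $(-K_X)^3\geq8$. By \eqref{bounds} it is enough to show that $w_G(X)\geq\ell_X$. In the families $2.3$, $2.4$, $2.5$, $3.2$, $8.1$ and $9.1$ we have $\ell_X=2$, and the inequality is given by Propositions \ref{cubic} and \ref{double}. In every other family it follows from Theorem \ref{known}, the lower bound in \eqref{bounds} and the deformation invariance of $w_G$. The values in (1)--(3) are those of $\ell_X$ in Theorem \ref{known}.
\end{proof}

\section{Fano threefolds of small degree}

We now prove Theorem \ref{small}. The upper bounds are those of \eqref{bounds}. For the lower bounds it is enough to treat one member of each family.

\subsection{Picard number one}

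Put $H=-K_X$. It is ample and base point free, so $H-E$ is nef. The divisors $S$ and $T$ will be hypertangent divisors in the sense of Pukhlikov \cite{Puk98}. Divisors of this kind are used to compute Seshadri constants in \cite{IM14}.

Below, $y_0,y_1,\dots$ are the homogeneous coordinates of weight one, and $x$ is the point where every coordinate except $y_0$ vanishes. The symbols $q_j$ and $c_j$ denote general forms of degree $j$ in $y_1,y_2,\dots$ We consider the following smooth threefolds and divisors.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
& equations of $X$ & $S_0$ & $T_0$\\\hline
(1) & $z^2+2y_0^3z=y_0^2q_4+y_0q_5+q_6$ in $\bbP(1^4,3)$ & $z$ & $2y_0z-q_4$\\\hline
(2) & $y_0^3q_1+y_0^2q_2+y_0q_3+q_4=0$ in $\bbP^4$ & $q_1$ & $y_0q_1+q_2$\\\hline
(3) & $y_0c_1+c_2=y_0^2q_1+y_0q_2+q_3=0$ in $\bbP^5$ & $c_1$ & $q_1$\\\hline
\end{tabular}
\end{center}

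Let $S$ and $T$ be the strict transforms of $S_0$ and $T_0$. In the three cases we put $k=5,3,2$ respectively, and we let $Q\subset E\simeq\bbP^2$ be the smooth curve defined by $q_4$, $q_2$, $c_2$ respectively.

\begin{lemma}\label{hypertangent}
The scheme $\Gamma=S\cap T$ is isomorphic to $Q$. Under this isomorphism, $\cO_\Gamma(H-E)\simeq\cO_Q(1)$ and $\cO_\Gamma(E)\simeq\cO_Q(k)$.
\end{lemma}

\begin{proof}
The equations of $X$ show that $S\cap E=Q$ and $T\cap E=\{q_k=0\}$. These two plane curves meet transversally. So near $E$ the scheme $\Gamma$ is a smooth curve, which meets $E$ transversally at the zeros of $q_k$ on $Q$.

Away from $x$, the scheme $S_0\cap T_0$ is defined in the projective cone over $Q$ with vertex $x$ by the equation $y_0q_k+q_{k+1}=0$. The forms $q_k$ and $q_{k+1}$ have no common zero on $Q$. Hence the projection from $x$ maps $\Gamma\setminus E$ isomorphically onto $Q\cap\{q_k\neq0\}$. So $\Gamma$ is a smooth irreducible curve, and the projection is an isomorphism $\Gamma\to Q$. It is given by sections of $H-E$, and it identifies $E|_\Gamma$ with the divisor of $q_k$.
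\end{proof}

\begin{proof}[Proof of Theorem \ref{small} (1)--(3)]
We apply Theorem \ref{criterion} with $L=H$, using Lemma \ref{hypertangent} to restrict $S$ and $T$ to $\Gamma$.

\textit{Case 1.} We have $S\sim3H-4E$ and $T\sim4H-5E$. Their restrictions are $\cO_Q(-2)$ and $\cO_Q(-1)$, so $M=\cO_Q(1)$ and $p=1$. Take $a=5/4$ and $r=1/4$. Then $P-rT\equiv0$, and $P-rS\equiv\frac14(H-E)$ is nef.

\textit{Case 2.} We have $S\sim H-2E$ and $T\sim2H-3E$. Again $M=\cO_Q(1)$ and $p=1$. Take $a=3/2$ and $r=1/2$. Then $P-rT\equiv0$, and $P-rS\equiv\frac12(H-E)$ is nef.

\textit{Case 3.} We have $S\sim T\sim H-2E$. Both restrict to $\cO_Q(-1)\simeq\cO_{\bbP^1}(-2)$, so $M=\cO_{\bbP^1}(1)$ and $p=2$. Take $a=12/7$ and $r=3/7$. Then
\[
P-rT\equiv\tfrac27(2H-3E),\qquad P-2rS\equiv\tfrac17H .
\]
It remains to see that $2H-3E=(H-E)+(H-2E)$ is nef. It has degree zero on $\Gamma$. Any other irreducible curve fails to lie in one of $S$ and $T$, so $H-2E$ has non-negative degree on it.
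\end{proof}

\subsection{The family 2.2}

\begin{proof}[Proof of Theorem \ref{small} (4)]
Here $X$ is a double cover of $\bbP^1\times\bbP^2$ branched along a smooth divisor of bidegree $(2,4)$. The first projection is a fibration in del Pezzo surfaces of degree two. The second projection $g\colon X\to\bbP^2$ is a conic bundle, and \eqref{splitting} holds with $D=g^*\cO_{\bbP^2}(1)$.

Take for $x$ a general point of the ramification divisor. This divisor dominates $\bbP^2$, so the fibre $Z$ of $g$ through $x$ is smooth and irreducible. Let $t$ be the linear form on $\bbP^2$ which cuts out $C_0$. The proof of Lemma \ref{lifting} gives a linear form $m$ such that $T_0=\{tf_1+mf_0=0\}$ is singular at $x$. Since $g$ is smooth at $x$, the differential of $tf_1$ does not vanish there, and hence $m(x)\neq0$. The equation of $T_0$ thus restricts to a non-zero multiple of $f_0$ on $Z$. In particular $Z\not\subset T_0$.

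We have $p=2$. Take $a=3/2$ and $r=1/2$. Then
\[
P-rT\equiv\tfrac12(-K_X-E),\qquad P-2rS\equiv D-\tfrac12E .
\]
The first divisor is nef, because $-K_X$ is ample and base point free. Every irreducible curve $Z'\neq Z$ through $x$ is not contracted by $g$, so it satisfies $D\cdot Z'\geq\mult_xZ'$. Therefore the second divisor is negative only on the strict transform of $Z$, which does not lie in $T$. Theorem \ref{criterion} gives $w_G(X)\geq3/2$.
\end{proof}

\end{document}
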